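\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\Bx{\hfill{$\Box$}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf REFINED WILF CLASSES OF INVOLUTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $i_n^k(\beta)$ count the involutions in $S_n$ that have $k$ fixed points and avoid the pattern $\beta$. Deutsch, Robertson and Saracino proved that $i_n^k(132)=i_n^k(213)=i_n^k(321)$. We extend this theorem to patterns of every length. Write $\delta_a=a\cdots21$ and $\iota_c=12\cdots c$. We show that $i_n^k(\delta_{2h+1}\oplus\tau)=i_n^k(\delta_{2h}\oplus1\oplus\tau)$ for every pattern $\tau$, and that every two-layer pattern of odd length gives the same numbers as the decreasing pattern. We then determine all equalities among the Backelin--West--Xin patterns $\delta_a\oplus\iota_c\oplus\delta_b$. Two of these patterns of the same length give the same numbers $i_n^k$ if and only if they have the same unordered pair $\{\lfloor a/2\rfloor,\lfloor b/2\rfloor\}$ or both have exactly one fixed point.
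\end{abstract}

\section{Introduction}

A permutation $\pi$ {\it contains} the pattern $\beta$ if some subsequence of $\pi$ is in the same relative order as $\beta$. Otherwise $\pi$ {\it avoids} $\beta$. Let $i_n^k(\beta)$ be the number of $\beta$-avoiding involutions in $S_n$ with exactly $k$ fixed points, and put
$$
F_n(\beta)=\sum_k i_n^k(\beta)\,t^k,\qquad i_n(\beta)=\sum_k i_n^k(\beta).
$$
We write $\alpha\sim\beta$ if $F_n(\alpha)=F_n(\beta)$ for all $n$, and call the classes of this relation {\it refined Wilf classes}. The number of fixed points of an involution determines its cycle structure. Thus $\alpha\sim\beta$ says that the two patterns are avoided equally often in every conjugacy class of involutions.

The direct sum $\alpha\oplus\gamma$ consists of $\alpha$ followed by a copy of $\gamma$ on larger values. Let $\delta_a=a\cdots21$ and $\iota_c=12\cdots c$. Let $\beta^\star$ be the reverse complement of $\beta$. Then $\beta\sim\beta^\star$ and $(\alpha\oplus\gamma)^\star=\gamma^\star\oplus\alpha^\star$.

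Counting restricted permutations by their fixed points began with [RSZ]. The following three results are the background for this paper.

\begin{thm} (Deutsch, Robertson, and Saracino, [DRS])
We have $132\sim213\sim321$. For $n+k$ even, the common value of $i_n^k$ is $\frac{k+1}{n+1}\binom{n+1}{(n-k)/2}$.
\end{thm}

\begin{thm} (Bousquet-M\'elou and Steingr\'{\i}msson, [BMS])
For all $l$, $n$ and $\tau$, we have $i_n(\iota_l\oplus\tau)=i_n(\delta_l\oplus\tau)$.
\end{thm}

\begin{thm} (Krattenthaler, [Kr2])
The standard Young tableaux with $n$ boxes, at most $2h$ rows and $k$ columns of odd length are equinumerous with the oscillating tableaux of length $n$ that start at $\emptyset$, end at $(1^k)$ and never have more than $h$ columns.
\end{thm}

Theorem 1.2 is the involution version of the theorem of Backelin, West and Xin [BWX]. It was conjectured, and proved for $l\le3$, by Jaggard [J]. It implies that $i_n(\beta)$ is the same for all patterns $\beta$ in
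$$
\mathcal B_m=\{\delta_a\oplus\iota_c\oplus\delta_b:\ a,b,c\ge0,\ a+b+c=m\}.
$$
For $m=3$ this family is $\{123,132,213,321\}$, and Theorem 1.1 says that counting fixed points separates only $123$ from the others. For longer patterns in $\mathcal B_m$, the distribution of fixed points has been studied in the two monotone cases [MRS]. Refinements of Theorem 1.2 by peak sets appear in [YWZ]. The equivalences in [DJMR] are of a different kind. They relate patterns such as $45312$ and $54321$ by bijections that do not move the fixed points.

We determine the refined Wilf classes within $\mathcal B_m$ for every $m$. Define the {\it type} of $\delta_a\oplus\iota_c\oplus\delta_b$ to be the unordered pair $\{\lfloor a/2\rfloor,\lfloor b/2\rfloor\}$. A pattern in $\mathcal B_m$ of type $\{r,s\}$ has $m-2r-2s$ fixed points. Our main result (Theorem 4.3) is that
\begin{quote}
{\it two patterns in $\mathcal B_m$ lie in the same refined Wilf class if and only if they have the same type or both have exactly one fixed point.}
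\end{quote}
Theorem 1.1 is the first instance of the second alternative. The next instance is
$$
54321\sim43215\sim32154\sim21543\sim15432\sim21354 .
$$
Unlike the case of length three [RSZ], these equalities do not extend from involutions to all permutations. Nine derangements in $S_6$ contain $54321$, but only five contain $43215$. We do not classify patterns outside $\mathcal B_m$, although the results of Sections 2 and 3 apply to many of them.

In Section 2 we prove a prefix exchange theorem that preserves fixed points and allows an arbitrary suffix. In Section 3 we give a formula for $F_n$ of a direct sum. From it we derive an identity that measures the effect of moving one entry from the first summand to the second. In Section 4 we use this identity to show that $\mathcal B_m$ has no further equivalences.

{\it Notation.} We draw $\pi$ by putting a dot in column $i$ and row $\pi_i$, with rows numbered upward. Operators act on the right, so products are read from left to right.

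\section{Involutions Avoiding a Pattern with a Decreasing Prefix}

As in [J] and [BMS], we work with Ferrers boards that are symmetric about the main diagonal. Follow the boundary of such a board from its top left corner to the diagonal, writing $U$ for an east step and $D$ for a south step. This {\it half boundary} is a word $w$. It determines the board, which we denote by $[w]$ and which has $|w|$ rows and $|w|$ columns. The square board is $[U^n]$.

A {\it placement} on $[w]$ is a symmetric set of dots with one dot in each row and each column. For a boundary vertex $v$, let $R(v)$ be the rectangle southwest of $v$. We use the following properties of growth diagrams and the Robinson--Schensted correspondence. (See [Kr1] and [St2, Section 7.13 and Exercise 7.28].)

\begin{enumerate}
\item Placements on $[w]$ correspond bijectively to sequences of partitions, one at each vertex of the half boundary, that start at $\emptyset$, gain a box at each $U$ and lose a box at each $D$.
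\item The number of rows of the partition at $v$ is the length of a longest decreasing subsequence in $R(v)$.
\item The number of odd columns of the last partition is the number of dots on the diagonal.
\end{enumerate}

\begin{defn}
An involution $\alpha$ of length at least $2$ is admissible if it is decreasing or ends with its largest entry. In that case $\alpha^-$ is the pattern obtained by deleting the last entry. We put $\kappa_\alpha=t^{-1}$ if $\alpha$ is decreasing of even length, and $\kappa_\alpha=t$ otherwise.
\end{defn}

Let $\alpha$ be a nonempty involution. Consider the placements on $[w]$ in which $R(v)$ avoids $\alpha$ for every vertex $v$ of the half boundary. By symmetry, every rectangle in the board then avoids $\alpha$. Define $f_\alpha(w)$ to be the sum over these placements of $t^k$, where $k$ is the number of dots on the diagonal. In particular,
$$
f_\alpha(U^n)=F_n(\alpha),\qquad f_\alpha(Dw)=0 .
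$$

When $\alpha$ is admissible we allow a third letter $E$. It makes no step, but it {\it marks} the current vertex $v$, and we then require $R(v)$ to avoid $\alpha^-$. Clearly $f_\alpha(Ew)=f_\alpha(w)$. We extend $f_\alpha$ linearly. The first relation below is a truncated form of the commutation relation of Young's lattice [St1].

\begin{lem}
Let $\alpha$ be admissible. The value of $f_\alpha$ is unchanged when any of the relations
\begin{equation}
UD-DU=E,\qquad E^2=E,\qquad ED=EDE,\qquad UE=EUE
\end{equation}
is applied anywhere in a word. Moreover, for every word $w$,
\begin{equation}
f_\alpha\big(w(U-D)\big)=t\,f_\alpha(w)-\kappa_\alpha\, f_\alpha\big(w(1-E)\big).
\end{equation}
\end{lem}

\noindent{\it Proof.} The last three relations in (2.1) hold because a south step shrinks the rectangle and an east step enlarges it.

First, let $\alpha=\delta_{p+1}$. On the span of the partitions with at most $p$ rows, let $U$ add a box in all allowed ways, let $D$ remove a box in all ways, and let $E$ be the projection onto partitions with fewer than $p$ rows. Let $\phi(\lambda)=t^{o(\lambda)}$, where $o(\lambda)$ is the number of odd columns of $\lambda$. By properties 1--3, $f_\alpha(w)=\phi(\emptyset w)$.

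Adding one box and removing a different one can be done in either order. The number of addable boxes exceeds the number of removable boxes by $1$ if $\lambda$ has fewer than $p$ rows, and by $0$ otherwise. Hence $UD-DU=E$.

Next, a box can be removed from row $i$ exactly when one can be added to row $i+1$, ignoring the bound on rows. Both operations change $o(\lambda)$ by $(-1)^i$. So in $\phi(\lambda(U-D))$ everything cancels except the addition to row $1$, which gives $t\phi(\lambda)$, and the removal from row $p$ if that row is nonempty, which gives $-t^{(-1)^p}\phi(\lambda)$. This is (2.2).

Now let $\alpha=\alpha^-\oplus1$. The board $[w_1UDw_2]$ is $[w_1DUw_2]$ with a corner cell and its mirror image added. If the corner cell is empty, it imposes no new condition, because an occurrence of $\alpha$ lies in the rectangle determined by its last dot. If the corner cell has a dot, the new condition is that the dots southwest of it avoid $\alpha^-$. Deleting the rows and columns of this dot and of its mirror image then gives exactly the placements counted by $f_\alpha(w_1Ew_2)$. Hence $UD-DU=E$.

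The same argument applies to the diagonal cell by which $[wU]$ and $[wD]$ differ. It gives $f_\alpha(w(U-D))=t f_\alpha(wE)$, which is (2.2). \Bx

\begin{lem}
For admissible $\alpha$, the function $f_\alpha$ is determined by $\kappa_\alpha$ and the values of $f_{\alpha^-}$ on words in $U$ and $D$. Consequently:
\begin{enumerate}
\item[(i)] $f_{\delta_{2h+1}}=f_{\delta_{2h}\oplus1}$ for $h\ge1$;
\item[(ii)] at $t=1$ we have $f_{\delta_a\oplus\iota_c}=f_{\delta_{a+c}}$ for $a\ge1$.
\end{enumerate}
\end{lem}

\noindent{\it Proof.} Call a word {\it fully marked} if every vertex is marked. On such a word $f_\alpha$ is given by $f_{\alpha^-}$.

Every word beginning with $E$ can be rewritten by (2.1), without increasing the number of $U$'s, as a combination of words $uU^j$ with $u$ fully marked. This follows by appending one letter at a time. Indeed, $uD$ and $uU^iE$ are equivalent to fully marked words, and
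$$
U^jD=DU^j+\sum_{i=0}^{j-1}U^iEU^{j-1-i}.
$$
If $j=0$, the value $f_\alpha(uU^j)$ is known. If $j>0$, (2.2) expresses it through words with fewer $U$'s. Induction on the number of $U$'s proves the first assertion.

In (i), both patterns have $\alpha^-=\delta_{2h}$ and $\kappa_\alpha=t$. At $t=1$ we always have $\kappa_\alpha=1$, so (ii) follows by induction on $a+c$. \Bx

\begin{thm}
For every $h\ge1$ and every pattern $\tau$, possibly empty,
$$
\delta_{2h+1}\oplus\tau\ \sim\ \delta_{2h}\oplus1\oplus\tau .
$$
\end{thm}

\noindent{\it Proof.} For empty $\tau$, apply Lemma 2.3(i) to $U^n$. Otherwise we use the reduction of [BWX] and [J], checking that it respects fixed points.

Given an involution $\pi$, call a cell {\it white} if an occurrence of $\tau$ or $\tau^{-1}$ lies strictly northeast of it. The white cells form a symmetric Ferrers board $W$. Let $\alpha$ be an involution. Then $\pi$ contains $\alpha\oplus\tau$ if and only if it contains $\alpha\oplus\tau^{-1}$. So $\pi$ avoids $\alpha\oplus\tau$ if and only if every rectangle in $W$ avoids $\alpha$.

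Let $N$ be the set of dots outside $W$. An occurrence of $\tau$ or $\tau^{-1}$ that uses a dot in $W$ can be replaced by an occurrence northeast of that dot. Repeating this shows that $N$ alone determines $W$. It also shows that any involution obtained by completing $N$ with dots in $W$ has the same white cells.

Group the involutions according to $N$. Deleting the rows and columns of $N$ from $W$ leaves a symmetric board $[w]$. The group then contributes $t^kf_\alpha(w)$ to $F_n(\alpha\oplus\tau)$, where $k$ is the number of diagonal dots in $N$. Now apply Lemma 2.3(i). \Bx

\medskip
\noindent{\it Remark.} Odd length cannot be dropped. For $l$ even and $\tau$ an involution, the patterns $\delta_l\oplus\tau$ and $\delta_{l-1}\oplus1\oplus\tau$ have different numbers of fixed points, so they are not equivalent. The same parity condition occurs in [BJ], where the statistic is the sign of a permutation. The bijection behind Theorem 1.2 is described by growth diagrams in [BS].

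\section{Involutions Avoiding a Direct Sum}

Theorem 2.4 does not relate $21543$ to $54321$. For this we must treat both ends of the pattern at once.

Fix nonempty involutions $\alpha$ and $\gamma$, and let $\pi\in S_n$. Call a vertex of the $n\times n$ grid {\it $\alpha$-bad} if the dots southwest of it contain $\alpha$, and {\it $\gamma$-bad} if the dots northeast of it contain $\gamma^\star$. A vertex is {\it good} if it is neither, and {\it doubly bad} if it is both. Thus $\pi$ avoids $\alpha\oplus\gamma^\star$ if and only if no vertex is doubly bad. Let $\chi(v)=1$ if $v$ is good and $\chi(v)=0$ otherwise.

Consider paths that start at $(0,n)$, take east, south and southeast steps, and visit only good vertices. East and south steps have weight $1$. A southeast step across a cell has weight $1-\chi(v')-\chi(v'')$, where $v'$ and $v''$ are the southwest and northeast corners of the cell. Let $\omega(v)$ be the total weight of the paths ending at $v$.

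\begin{lem}
We have $\omega(v)=1$ if $v$ is good and no vertex weakly northwest of $v$ is doubly bad. Otherwise $\omega(v)=0$.
\end{lem}

\noindent{\it Proof.} This is clear if $v$ is not good, or if $v$ lies on the top or left side of the grid. Otherwise, let $v$ be the southeast corner of a cell whose northwest, southwest and northeast corners are $u$, $v'$ and $v''$. We use induction.

Since $v$ is good, no vertex due west of $v$ is $\alpha$-bad and no vertex due north of $v$ is $\gamma$-bad. So if there is a doubly bad vertex weakly northwest of $v$, it is weakly northwest of $u$. In that case $\omega(u)=\omega(v')=\omega(v'')=0$, and hence $\omega(v)=0$. If there is none, then
$$
\omega(v)=\chi(v')+\chi(v'')+\big(1-\chi(v')-\chi(v'')\big)\chi(u).
$$
This equals $1$ when $u$ is good.

Suppose $u$ is $\alpha$-bad, and therefore not $\gamma$-bad. Then $v''$ is $\alpha$-bad. Since $v'$ is not $\alpha$-bad, the dot in the row of our cell lies to the left of the cell. Hence $v'$ and $u$ have the same dots to their northeast, and $v'$ is good. So $\omega(v)=1$. The case where $u$ is $\gamma$-bad is symmetric. \Bx

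\medskip
We now sum over involutions. We use linear combinations of pairs of words $w_1\otimes w_2$, and put $f=f_\alpha\otimes f_\gamma$. Define
$$
A=U\otimes1+1\otimes D,\qquad B=D\otimes1+1\otimes U,
$$
$$
C=1-UD\otimes1-1\otimes UD-U\otimes U-D\otimes D .
$$
Let $M_{0,0}=1$ and
$$
M_{i,j}=M_{i-1,j}A+M_{i,j-1}B+M_{i-1,j-1}C,
$$
where terms with a negative index are zero.

\begin{thm}
For all nonempty involutions $\alpha$ and $\gamma$,
$$
F_n(\alpha\oplus\gamma^\star)=\sum_{i+j=n}f(M_{i,j})+\sum_{i+j=n-1}f\big(M_{i,j}\,(t-U\otimes1-1\otimes U)\big).
$$
\end{thm}

\noindent{\it Proof.} Let $\pi$ be an involution. By Lemma 3.1, $\omega(n,0)$ is $1$ if $\pi$ avoids $\alpha\oplus\gamma^\star$ and $0$ otherwise. A path to $(n,0)$ either visits exactly one diagonal vertex or crosses exactly one diagonal cell by a southeast step. The set of good vertices is symmetric and $\omega^2=\omega$, so
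\begin{equation}
\omega(n,0)=\sum_i\omega(i,i)+\sum_i\omega(i,i+1)\big(1-\chi(i,i)-\chi(i+1,i+1)\big).
\end{equation}

Expand the weight of each southeast step into three terms. The term $1$ is a {\it free} southeast step, with no condition on the other two corners. The other two terms are the two-step detours around the cell, each with sign $-1$.

Fix one of the resulting paths from $(0,n)$ to the diagonal. We sum $t^k$ over the involutions for which all of its vertices are good, where $k$ is the number of fixed points. The path and its mirror image divide the square into a lower board, an upper board, and the cells crossed by free steps. Each index $1,\dots,n$ is met exactly once by the path, as a column or as a row. Specify for each index which part contains its dot, and delete from each board the rows and columns that it does not use. Reflect the upper board in the antidiagonal. We obtain independent placements on two symmetric boards $[w_1]$ and $[w_2]$. The vertices of the path are good exactly when these placements avoid $\alpha$ and $\gamma$, respectively. So this choice contributes $f(w_1\otimes w_2)$.

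It remains to read off the words. An east step adds $U$ to $w_1$ or $D$ to $w_2$, so it contributes $A$. Likewise a south step contributes $B$. At a free step off the diagonal, either the crossed cell has a dot, or its row and its column are each given to one of the boards. This contributes
$$
1+DU\otimes1+1\otimes DU+U\otimes U+D\otimes D .
$$
Subtracting the detours $AB$ and $BA$ leaves $C$. Hence the first sum in (3.1) gives the first sum in the theorem.

A free step across a diagonal cell contributes $t+D\otimes1+1\otimes D$. The two detours, followed as far as the diagonal, contribute $-A-B$. The total is $t-U\otimes1-1\otimes U$, which gives the second sum. \Bx

\medskip
Suppose now that $\gamma$ is admissible, so that we may use (2.1) in the second factor. Put $Q=1\otimes E$ and $M'_{i,j}=M_{i+1,j}-M_{i,j}A$. Since $C+AB=1-Q$, the arrays $M$ and $M'$ are determined by
\begin{equation}
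\begin{aligned}
M_{0,j}&=B^j, & M_{i+1,j}&=M_{i,j}A+M'_{i,j},\\
M'_{i,0}&=0, & M'_{i,j+1}&=M'_{i,j}B+M_{i,j}(1-Q).
\end{aligned}
\end{equation}
We have $f(M_{0,n})=F_n(\gamma)$. Using (2.2), Theorem 3.2 becomes
\begin{equation}
F_n(\alpha\oplus\gamma^\star)=F_n(\gamma)+\sum_{i+j=n-1}f\big(M'_{i,j}+\kappa_\gamma M_{i,j}(1-Q)\big).
\end{equation}

If $\alpha$ is admissible too, put $P=E\otimes1$. Then $AB-BA=P-Q$. Define $K_{i,j}$ by the same recurrence as $M_{i,j}$, but with $C$ replaced by
$$
P(1-Q)-AB=Q(1-P)-BA .
$$
The next theorem is our key identity.

\begin{thm}
For admissible $\alpha$ and $\gamma$,
$$
F_n\big(\alpha\oplus(\gamma^-)^\star\big)-F_n\big(\alpha^-\oplus\gamma^\star\big)=(\kappa_\gamma-\kappa_\alpha)\,G_n(\alpha,\gamma),
$$
where
$$
G_n(\alpha,\gamma)=\sum_{i+j=n-1}f\big(K_{i,j}(1-P)(1-Q)\big).
$$
\end{thm}

\noindent{\it Proof.} We compute modulo (2.1), and we may insert or delete $E$ at the beginning of either word. Put $K'_{i,j}=K_{i+1,j}-K_{i,j}A$ and $K''_{i,j}=K_{i,j+1}-K_{i,j}B$. As in (3.2),
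\begin{equation}
\begin{aligned}
K_{0,j}&=B^j, & K_{i+1,j}&=K_{i,j}A+K'_{i,j},\\
K'_{i,0}&=0, & K'_{i,j+1}&=K'_{i,j}B+K_{i,j}P(1-Q).
\end{aligned}
\end{equation}

By (2.1) we have $PB=PBP$ and $AP=PAP$. The first of these gives $K'_{i,j}=K'_{i,j}P$, by induction on $j$. Multiplying (3.4) on the right by $P$, we find that $K_{i,j}P$ and $K'_{i,j}$ satisfy (3.2) with $A$ and $B$ replaced by $PAP$ and $PBP$. In other words, they are obtained from $M_{i,j}$ and $M'_{i,j}$ by fully marking the first word. This turns $f_\alpha$ into $f_{\alpha^-}$. So (3.3), applied to $\alpha^-$ and $\gamma$, gives
\begin{equation}
F_n(\alpha^-\oplus\gamma^\star)-F_n(\gamma)=\sum_{i+j=n-1}f\big(K'_{i,j}+\kappa_\gamma K_{i,j}P(1-Q)\big).
\end{equation}
Exchanging the two tensor factors exchanges $A$ with $B$, $P$ with $Q$, and $K_{i,j}$ with $K_{j,i}$. Since $\gamma^-\oplus\alpha^\star\sim\alpha\oplus(\gamma^-)^\star$, we also get
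\begin{equation}
F_n(\alpha\oplus(\gamma^-)^\star)-F_n(\alpha)=\sum_{i+j=n-1}f\big(K''_{i,j}+\kappa_\alpha K_{i,j}Q(1-P)\big).
\end{equation}

Next, apply $f$ to
$$
K_{i+1,j}-K_{i,j+1}=K_{i,j}(A-B)+K'_{i,j}-K''_{i,j}
$$
and sum over $i+j=n-1$. The left side telescopes to $f(A^n)-f(B^n)=F_n(\alpha)-F_n(\gamma)$. On the right side, $A-B=(U-D)\otimes1-1\otimes(U-D)$. By (2.2), this factor may be replaced by $\kappa_\gamma(1-Q)-\kappa_\alpha(1-P)$, which equals
$$
\kappa_\gamma P(1-Q)-\kappa_\alpha Q(1-P)+(\kappa_\gamma-\kappa_\alpha)(1-P)(1-Q).
$$
Thus $F_n(\alpha)-F_n(\gamma)$ equals the right side of (3.5), minus the right side of (3.6), plus $(\kappa_\gamma-\kappa_\alpha)G_n(\alpha,\gamma)$. Substituting the left sides of (3.5) and (3.6) proves the theorem. \Bx

\medskip
For example, take $\alpha=12$, $\gamma=21$ and $n=3$. Then $G_3=t^2$, and the identity reads $F_3(123)-F_3(132)=3t-(t^3+2t)=(t^{-1}-t)t^2$.

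\begin{thm}
Let $m=2h+1$. Every pattern in $\mathcal B_m$ with exactly one fixed point is equivalent to $\delta_m$. That is,
$$
\delta_a\oplus\delta_{m-a}\ \sim\ \delta_{2r}\oplus1\oplus\delta_{2h-2r}\ \sim\ \delta_m
\qquad(0\le a\le m,\ 0\le r\le h).
$$
\end{thm}

\noindent{\it Proof.} Let $a,b\ge2$ with $a+b=m+1$. Then $a$ and $b$ have the same parity, so $\kappa_{\delta_a}=\kappa_{\delta_b}$. Theorem 3.3 gives $\delta_a\oplus\delta_{b-1}\sim\delta_{a-1}\oplus\delta_b$. Hence all two-layer patterns of length $m$ are equivalent. By Theorem 2.4, $\delta_{2h}\oplus1\sim\delta_m$ and $\delta_{2r}\oplus1\oplus\delta_{2h-2r}\sim\delta_{2r+1}\oplus\delta_{2h-2r}$. \Bx

\medskip
Known results for the decreasing pattern now apply to all $3h$ of these patterns. Write $b_j(x)=\sum_{i\ge0}x^{2i+|j|}/(i!\,(i+|j|)!)$.

\begin{cor}
Let $h\ge1$, and let $\beta\in\mathcal B_{2h+1}$ have exactly one fixed point. Put $(l_1,\dots,l_h)=(1,2,\dots,h-1,h+k)$. Then
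$$
\sum_{n\ge0} i_n^k(\beta)\frac{x^n}{n!}=\det\big(b_{l_i-j}(x)-b_{l_i+j}(x)\big)_{1\le i,j\le h}.
$$
\end{cor}

\noindent{\it Proof.} By Theorem 3.4 we may take $\beta=\delta_{2h+1}$. By properties 1--3 and Theorem 1.3, $i_n^k(\beta)$ counts the walks with $n$ steps $\pm e_i$ from $(1,\dots,h)$ to $(l_1,\dots,l_h)$ that stay in the region $0<x_1<\dots<x_h$. The determinant is the reflection formula for these walks [GrM]. \Bx

\medskip
For $h=1$ this is the formula in Theorem 1.1. In the same way, [MRS, Theorem 1] carries over to these patterns. The number of fixed points of a uniformly random $\beta$-avoiding involution, multiplied by $\sqrt{2h/n}$, converges in distribution to the alternating sum of the ordered eigenvalues of a traceless $2h\times2h$ GOE matrix.

\section{The Refined Wilf Classes}

To show that there are no other equivalences in $\mathcal B_m$, we differentiate Theorem 3.3 at $t=1$. For this we need the value of $G_n$ at $t=1$.

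Fix $d\ge2$. A {\it weight} is a weakly decreasing sequence of $d$ integers. Let $X$ raise one coordinate of a weight by $1$, and let $Y$ lower one coordinate by $1$, in all ways that give a weight. These operators commute. By Pieri's rule, they are multiplication of Schur Laurent polynomials by $\sum z_i$ and by $\sum z_i^{-1}$.

For $p,q\ge1$ with $p+q=d$, let $g_q(N)$ be the number of walks that start at the zero weight, take $i$ raising steps followed by $j$ lowering steps for some $i+j=N$, and end with exactly $p$ positive and $q$ negative coordinates. Negating and reversing the coordinates shows that
\begin{equation}
g_q=g_{d-q}.
\end{equation}

\begin{lem}
Let $\alpha$ and $\gamma$ have lengths $p+1$ and $q+1$, and suppose each has the form $\delta_a\oplus\iota_c$. Then at $t=1$ we have $G_n(\alpha,\gamma)=g_q(n-1)$.
\end{lem}

\noindent{\it Proof.} By Lemma 2.3(ii) we may assume that both patterns are decreasing. As in Lemma 2.2, let the words act on pairs $(\mu,\nu)$ of partitions with at most $p$ and at most $q$ rows, starting from $(\emptyset,\emptyset)$. Then $f$ is the sum of the coefficients. Identify $(\mu,\nu)$ with the weight $(\mu_1,\dots,\mu_p,-\nu_q,\dots,-\nu_1)$.

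Expand $0\cdot X^iY^j$ in weights $\lambda$. Let $k_{i,j}$ be the part with $\lambda_p\ge0\ge\lambda_{p+1}$. Let $k'_{i,j}$ be the part with $\lambda_{p-1}\ge0$ and $\lambda_p=-1$, with $\lambda_p$ then changed to $0$. (For $p=1$ the condition on $\lambda_{p-1}$ is omitted.)

A raising step that ends in the first set either starts there, which gives $A$, or raises $\lambda_p$ from $-1$ to $0$. So $k_{i+1,j}=k_{i,j}A+k'_{i,j}$. A lowering step that ends in the second set either starts there, which gives $B$, or lowers $\lambda_p$ from $0$ to $-1$. The latter needs $\mu_p=0$ and $\nu_q>0$. So $k'_{i,j+1}=k'_{i,j}B+k_{i,j}P(1-Q)$. Also $k_{0,j}=(\emptyset,\emptyset)B^j$ and $k'_{i,0}=0$.

These are the recurrences (3.4), so $k_{i,j}=(\emptyset,\emptyset)K_{i,j}$. Finally, $(1-P)(1-Q)$ selects the pairs with $\mu_p>0$ and $\nu_q>0$. \Bx

\medskip
The sequences $g_q$ begin in the same way, and we can say exactly when each one departs from the others.

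\begin{lem}
There is a sequence $g(N)$, depending only on $d$, such that for $1\le q\le d/2$,
$$
g_q(N)=g(N)\ \ \text{for } N\le d+q+1,\qquad g_q(d+q+2)>g(d+q+2).
$$
\end{lem}

\noindent{\it Proof.} Let $p=d-q\ge q$. We use power series in $x$ and $y$, and write $\equiv$ for equality in total degree at most $d+q+2$. Take $L>d+q+2$, and pad partitions with zeros to length $L$. For an integer sequence $u$ put
$$
S_u(x)=\det\left(\frac{x^{u_i-i+j}}{(u_i-i+j)!}\right),
$$
where $1/k!=0$ for $k<0$. This is homogeneous of degree $|u|=\sum u_i$. When $u$ is a partition, it is $x^{|u|}/|u|!$ times the number of standard tableaux of shape $u$.

Fix an endpoint $(\mu,\nu)$ with column lengths $\mu'=(p,\rho)$ and $\nu'=(q,\sigma)$. Here $\rho$ and $\sigma$ are partitions with $\rho_1\le p$ and $\sigma_1\le q$. Let $Z_{\mu\nu}$ be the generating function of the walks to this endpoint, where a walk with $i$ raising and $j$ lowering steps has weight $x^iy^j/(i!\,j!)$. Put $m_i=\mu'_i-i+1$ and $n_j=\nu'_j-j+1$.

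The raising steps lead to a partition $\lambda$ and contribute $S_{\lambda'}(x)$. After adding $L$ to every coordinate, the lowering steps form a standard tableau of skew shape. Apply Aitken's determinant [St2, Corollary 7.16.3] to the column lengths of this shape. The lowering steps contribute the $2L\times2L$ determinant $\det\big(y^{r-c}/(r-c)!\big)$, where
$$
\begin{aligned}
r&=d+L,\ \dots,\ d+1,\ \ \lambda'_1,\ \lambda'_2-1,\ \dots,\ \lambda'_L-L+1,\\
c&=d+1-n_L,\ \dots,\ d+1-n_1,\ \ m_1,\ \dots,\ m_L .
\end{aligned}
$$
If $d<\lambda'_1\le d+L$, two rows coincide. So in the degrees under consideration we may sum over all partitions $\lambda$.

Take the Laplace expansion along the first $L$ rows, and sum over $\lambda$ using the skew Cauchy identity $\sum_\lambda S_\lambda(x)S_{\lambda/u}(y)=e^{xy}S_u(x)$ [M, I.5, Example 26]. The diagonal term gives $e^{xy}S_{\mu'}(x)S_{\nu'}(y)$. Every other term comes from exchanging some pairs of columns between the two halves. An exchange replaces $m_i$ and $n_j$ by $d+1-n_j$ and $d+1-m_i$. It changes the sign and raises the degree by $2(d+1-m_i-n_j)\ge2$.

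If an exchange has $j\ge2$, then $d+1-m_i-n_j\ge q+2-\nu'_j$ and $|\mu|+|\nu|\ge d+\nu'_j$. The degree of the term is then at least $d+2q+4-\nu'_j\ge d+q+4$. Similarly, an exchange with $i\ge2$ gives degree at least $d+p+4$. Only the exchange with $i=j=1$ remains, so
\begin{equation}
Z_{\mu\nu}\equiv e^{xy}\big(S_{(p,\rho)}(x)S_{(q,\sigma)}(y)-S_{(p+1,\rho)}(x)S_{(q+1,\sigma)}(y)\big).
\end{equation}

We sum (4.2) over $\rho$ and $\sigma$, and examine the effect of dropping the restrictions $\rho_1\le p$ and $\sigma_1\le q$. In the second product, the added terms have degree at least $d+q+3$. In the first product, $S_{(q,\sigma)}=0$ when $\sigma_1=q+1$. The only added term with $\sigma_1\ge q+2$ and degree at most $d+q+2$ has $\rho=\emptyset$ and $\sigma=(q+2)$, and $S_{(q,q+2)}=-S_{(q+1,q+1)}$. The same reasoning applies to $\rho$, which contributes only if $p=q$. Writing $H_p=\sum_\rho S_{(p,\rho)}$, summed over all partitions, we obtain
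\begin{equation}
\sum_{\mu,\nu}Z_{\mu\nu}\equiv e^{xy}\big(H_p(x)H_q(y)-H_{p+1}(x)H_{q+1}(y)\big)+\Delta .
\end{equation}
Here $\Delta=S_{(p)}(x)S_{(q+1,q+1)}(y)$, plus the same term with $x$ and $y$ exchanged if $p=q$. It is nonzero and homogeneous of degree $d+q+2$, with nonnegative coefficients.

Expansion along the first row gives
$$
S_{(p,\rho)}(x)=\sum_{j\ge0}(-1)^j\frac{x^{p+j}}{(p+j)!}\,S_{\rho/(1^j)}(x).
$$
By [M, I.5, Example 27], $\sum_\rho S_{\rho/(1^j)}(x)=e^{x+x^2/2}\sum_{i\le j}x^i/i!$. Therefore
$$
H_p(x)=e^{x+x^2/2}\sum_{l\ge0}(-1)^lJ_{p+l}(2x),
$$
where $J_i$ is the Bessel function of the first kind.

Set $y=z-x$ in (4.3) and integrate over $0\le x\le z$. This sends $x^iy^j/(i!\,j!)$ to $z^{i+j+1}/(i+j+1)!$. The left side becomes $\sum_N g_q(N)z^{N+1}/(N+1)!$. On the right side the exponentials combine to $e^{z+z^2/2}$. The Laplace transform of $J_i(2x)$ is
$$
\frac{1}{\sqrt{\xi^2+4}}\left(\frac{\sqrt{\xi^2+4}-\xi}{2}\right)^i,
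$$
so $\int_0^zJ_i(2x)J_j(2z-2x)\,dx$ depends only on $i+j$ and $z$. Hence the first term on the right of (4.3) gives a series that depends only on $p+q=d$. Let this series define $g$. The term $\Delta$ adds a positive amount at $N=d+q+2$ and nothing earlier. \Bx

\begin{thm}
Let $\alpha,\beta\in\mathcal B_m$. Then $\alpha\sim\beta$ if and only if $\alpha$ and $\beta$ have the same type or both have exactly one fixed point.
\end{thm}

\noindent{\it Proof.} By Theorem 2.4 and the symmetry $\star$, a pattern of type $\{r,s\}$ is equivalent to $\delta_{2r}\oplus\iota_c\oplus\delta_{2s}$, where $c=m-2r-2s$. Together with Theorem 3.4, this proves sufficiency.

For necessity, note that the only involution in $S_m$ that contains $\beta$ is $\beta$ itself. Hence equivalent patterns in $\mathcal B_m$ have the same number $c$ of fixed points. Suppose that $c\ne1$, and consider two different types $\{r,s\}$ and $\{r',s'\}$ with $2r+2s=2r'+2s'=m-c$. We may assume that $s<s'\le r'<r$. We separate two cases.

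First, suppose that $c\ge2$ or $s\ge1$. Both types then have representatives $\delta_a\oplus\iota_{m-a-b}\oplus\delta_b$ with $a,b\ge1$. For such a pattern let $T_n(a,b)$ be the derivative of $F_n$ at $t=1$. This is the total number of fixed points of the involutions in $S_n$ that avoid it.

For $b\ge2$, apply Theorem 3.3 to the admissible patterns $\delta_a\oplus\iota_{m-a-b+1}$ and $\delta_b$, and differentiate at $t=1$. By Lemma 4.1, with $d=m-1$,
$$
T_n(a,b)-T_n(a,b-1)=
\begin{cases}
2g_{b-1}(n-1)&\text{for $b$ even},\\
0&\text{for $b$ odd}.
\end{cases}
$$
Since $T_n(a,b)=T_n(b,a)$, a pattern of type $\{r,s\}$ has
$$
T_n(a,b)=T_n(1,1)+2\sum_{i=1}^{r}g_{2i-1}(n-1)+2\sum_{i=1}^{s}g_{2i-1}(n-1).
$$
So if our two types were equivalent, we would have
\begin{equation}
\sum_{i=s+1}^{s'}g_{2i-1}=\sum_{i=r'+1}^{r}g_{2i-1}.
\end{equation}

The two sides have the same number of terms. Using (4.1), replace each index $j$ by $\min(j,d-j)$. On the left, the smallest index is $2s+1$. On the right, every index is at least $\min(2s'+1,\,2s+c)$, because $d-(2r-1)=2s+c$. If $c\ge2$, the smallest index in (4.4) is therefore $q=2s+1$. If $c=0$, it is $q=2s$, and it comes from the last term on the right. In both cases $q$ occurs exactly once.

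Evaluate (4.4) at $N=d+q+2$. By Lemma 4.2, the term with index $q$ exceeds $g(N)$, and every other term equals $g(N)$. This is a contradiction.

Next, suppose that $c=0$ and $s=0$. Then $m$ is even, and we must separate $\delta_m$ from $\beta'=\delta_{2r'}\oplus\delta_{2s'}$, where $r',s'\ge1$. Deleting a fixed point preserves avoidance. So every pattern satisfies $i_{n+1}^1\le(n+1)\,i_n^0$, with equality if and only if inserting one fixed point into a fixed-point-free avoider always gives an avoider.

A decreasing subsequence has at most one fixed point. It follows that an involution contains $\delta_m$ if and only if it has $m/2$ nested transpositions. Hence equality always holds for $\delta_m$.

Now let $\sigma=\delta_{2r'-1}\oplus\delta_{2s'}\in S_{m-1}$, and let $\pi$ consist of $\sigma$ with each entry increased by $m-1$, followed by $\sigma$. This is a fixed-point-free involution. It avoids $\beta'$, since an occurrence of a two-layer pattern would have to lie in one of the two halves, and these are too short. Inserting a fixed point in position $2r'$ makes the first $m$ entries an occurrence of $\beta'$. So the inequality is strict for $\beta'$ at $n=2m-2$, and $\beta'\not\sim\delta_m$. \Bx

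\medskip
Counting the types gives the number of classes.

\begin{cor}
The family $\mathcal B_m$ splits into $\lfloor(m+4)^2/16\rfloor$ refined Wilf classes when $m$ is even, and into $\lfloor(m+1)^2/16\rfloor+1$ when $m$ is odd.
\end{cor}

\section*{References}
\footnotesize

\noindent[BJ] A. M. Baxter and A. D. Jaggard, Pattern avoidance by even permutations, arXiv:1106.3653 (2011).

\noindent[BMS] M. Bousquet-M\'elou and E. Steingr\'{\i}msson, Decreasing subsequences in permutations and Wilf equivalence for involutions, {\it J. Algebraic Combin.} {\bf 22} (2005), 383--409.

\noindent[BS] J. Bloom and D. Saracino, Modified growth diagrams, permutation pivots, and the BWX map $\phi^*$, arXiv:1103.0319 (2011).

\noindent[BWX] J. Backelin, J. West, and G. Xin, Wilf-equivalence for singleton classes, {\it Adv. in Appl. Math.} {\bf 38} (2007), 133--148.

\noindent[DJMR] W. M. B. Dukes, V. Jel\'{\i}nek, T. Mansour, and A. Reifegerste, New equivalences for pattern avoiding involutions, {\it Proc. Amer. Math. Soc.} {\bf 137} (2009), 457--465.

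\noindent[DRS] E. Deutsch, A. Robertson, and D. Saracino, Refined restricted involutions, {\it European J. Combin.} {\bf 28} (2007), 481--498.

\noindent[GrM] D. J. Grabiner and P. Magyar, Random walks in Weyl chambers and the decomposition of tensor powers, {\it J. Algebraic Combin.} {\bf 2} (1993), 239--260.

\noindent[J] A. D. Jaggard, Prefix exchanging and pattern avoidance by involutions, arXiv:math/0306002 (2003).

\noindent[Kr1] C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, {\it Adv. in Appl. Math.} {\bf 37} (2006), 404--431.

\noindent[Kr2] C. Krattenthaler, Bijections between oscillating tableaux and (semi)standard tableaux via growth diagrams, {\it J. Combin. Theory Ser. A} {\bf 144} (2016), 277--291.

\noindent[M] I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\noindent[MRS] S. Miner, D. Rizzolo, and E. Slivken, Asymptotic distribution of fixed points of pattern-avoiding involutions, {\it Discrete Math. Theor. Comput. Sci.} {\bf 19}(2) (2017), \#5.

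\noindent[RSZ] A. Robertson, D. Saracino, and D. Zeilberger, Refined restricted permutations, {\it Ann. Comb.} {\bf 6} (2002), 427--444.

\noindent[St1] R. P. Stanley, Differential posets, {\it J. Amer. Math. Soc.} {\bf 1} (1988), 919--961.

\noindent[St2] R. P. Stanley, {\it Enumerative Combinatorics}, vol. 2, Cambridge University Press, 1999.

\noindent[YWZ] S. H. F. Yan, L. Wang, and R. D. P. Zhou, On refinements of Wilf-equivalence for involutions, arXiv:2212.01800 (2022).

\normalsize
\section*{Appendix}

The first table lists the refined Wilf classes in $\mathcal B_m$ for $3\le m\le6$. Each pair of braces encloses one class.
$$
\begin{array}{c|l}
m&\text{classes}\\ \hline
3&\{123\},\ \{132,213,321\}\\
4&\{1234\},\ \{1243,1432,2134,3214\},\ \{2143\},\ \{4321\}\\
5&\{12345\},\ \{12354,12543,21345,32145\},\\
&\{15432,21354,21543,32154,43215,54321\}\\
6&\{123456\},\ \{123465,123654,213456,321456\},\\
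&\{126543,165432,432156,543216\},\ \{213465,213654,321465,321654\},\\
&\{216543,432165\},\ \{654321\}
\end{array}
$$
The second table gives the common values of $i_n^k(\beta)$ for the six patterns in the class of $54321$.
$$
\begin{array}{c|ccccccccc}
n\backslash k&0&1&2&3&4&5&6&7&8\\ \hline
4&3&0&6&0&1\\
5&0&14&0&10&0&1\\
6&14&0&40&0&15&0&1\\
7&0&84&0&90&0&21&0&1\\
8&84&0&300&0&175&0&28&0&1
\end{array}
$$

\end{document}
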